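# Minimax variance estimation in graphs with an unknown mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider independent observations on the nodes of a connected graph, whose means and variances are unknown and have bounded total variation. For errors with $q\ge 3$ bounded moments, we determine the minimax rate for estimating the variances on every graph, up to constants that depend only on the moment condition. The rate is the value of a packing problem in which the mean can hide part of the data. For $2<q<3$ the same formula holds for trees, planar graphs, grids and connected $K$-nearest neighbor graphs, but we show that it fails in general. We evaluate the rate on grids, including its logarithmic factor and the exact effect of the mean. We also give a near-linear time estimator that is optimal on the chain.

## 1 Introduction

Let $G$ be a simple connected graph with nodes $[n]=\{1,\dots,n\}$, $n\ge3$, and edge set $E$. We observe
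$$y_u=\theta_u+v_u^{1/2}\epsilon_u,\qquad u\in[n],$$
where the errors are independent with mean zero and variance one. Their laws are unknown and may differ between nodes. The target is $v$, and the graph enters through the total variation $\|\nabla_G x\|_1=\sum_{uw\in E}|x_u-x_w|$.

Fix $q>2$ and $\kappa>1$. For $V,S\ge0$, let $\mathcal P(V,S)$ consist of the models with
$$v\in[0,1]^n,\qquad \|\nabla_Gv\|_1\le V,\qquad \|\nabla_G\theta\|_1\le S,\qquad \max_u\mathbb E|\epsilon_u|^q\le\kappa .$$
Any other bound on $\|v\|_\infty$ is handled by rescaling, and no bound on $\|\theta\|_\infty$ is imposed. We study
$$\mathcal R(V,S)=\inf_{\hat v}\ \sup_{\mathcal P(V,S)}\ \frac1n\,\mathbb E\|\hat v-v\|^2 .$$

This problem was introduced by Madrid Padilla (2024), whose bounds are, to our knowledge, the best available. His estimator applies the fused lasso to $y$ and to $y^2$. For eight moments and bounded $\theta$, the leading terms in his main theorem are
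$$U_n^{8/3}(\log n)^{1/3}\Big(\frac{V+S}{n}\Big)^{2/3}\ \text{ on any graph},\qquad U_n^2\,\phi_n\frac{V+S}{n}\ \text{ on grids of dimension } d\ge2 .$$
Here $\phi_n$ is $\sqrt{\log n}$ for $d=2$ and constant otherwise. The truncation level $U_n$ has order $\sqrt{\log n}$ for Gaussian errors, and is a power of $n$ if only moments are assumed. His lower bound on grids is $n^{-1/d}$, at the canonical scaling $V\asymp S\asymp n^{1-1/d}$.

These results leave open the rate on a general graph, the separate roles of $V$ and $S$, and the true cost of heavy tails. We address all three.

### 1.1 Summary of results

Two exponents appear throughout:
$$\alpha=\max\Big\{2,\frac q{q-2}\Big\},\qquad r=\frac{q-1}{q-2}.$$
Note that $r\le2$ exactly when $q\ge3$.

1. For $q\ge3$, every $G$ and all $V,S\ge0$, we prove that $\mathcal R(V,S)\asymp\Gamma(V,S)/n$, where $\Gamma$ is the value of a packing problem (Theorem 2).
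2. For $2<q<3$ this remains true when the average and minimum degrees are comparable, and it holds within a factor $\log^2n$ on every graph. A counterexample shows that the threshold $q=3$ is sharp.
3. In the homoscedastic case we find the rate for every graph and every $q>2$ (Theorem 1).
4. We evaluate the rate on grids (Theorem 3). For $q\ge4$ it is $(V/n)^{2/3}+S/n$ on the chain when $1\le V\le n$ and $S\le n$. For $d\ge2$ and the canonical scaling it is $(\log n/n)^{1/d}$.
5. The chain rate is attained on every graph in time $O(|E|+n\log n)$ (Theorem 4).

### 1.2 Other related work

For estimating the mean, Hütter and Rigollet (2016) and Sadhanala et al. (2016) treat grids, and Padilla et al. (2018) reduce general graphs to the chain by depth-first search (DFS).

Wang et al. (2008) found the effect of a Hölder mean on variance estimation, using a random mean that imitates noise. Comminges et al. (2021) found the effect of a sparse mean on estimating a constant variance under unknown polynomial tails. Our lower bound builds on these two works. Aronow and Lopatto (2026) and Dobriban et al. (2026) study a constant variance under random design.

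Our upper bound borrows several devices:

- the queueing recursion of Lindley (1952);
- the rounding of Kleinberg and Tardos (2002);
- isolating cuts (Dahlhaus et al., 1994);
- barycenters in trees (Sturm, 2003);
- conditioning under an entropy budget (Barak et al., 2011).

The fast estimator follows the method of Lepski (1990).

### 1.3 Notation

For $A\subseteq[n]$, let $\partial A$ be the set of edges with exactly one end in $A$, and let $\operatorname{vol}(A)=\sum_{u\in A}\deg(u)$. The average and minimum degrees are $\bar d$ and $d_{\min}$. Constants $c,C$, and those in $\lesssim$ and $\asymp$, depend only on $q$ and $\kappa$, and on $d$ for grids. We write $\mathcal H$ for the set of powers of two in $[1/n,1]$, and $\operatorname{Ent}$ for Shannon entropy.

### 1.4 Outline

Section 2 treats constant variances. Section 3 contains the main theorem, the rates on grids and the fast estimator. Section 4 lists what remains open. The proofs are in the Appendix.

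## 2 Homoscedastic case

A constant variance corresponds to $V=0$. Let $D_k$ be the sum of the $k$ smallest degrees.

**Theorem 1.** *For every $q>2$, with division by zero read as $+\infty$,*
$$\mathcal R(0,S)\asymp\max_{0\le k\le n}\min\big\{1,\ (n-k)^{-2/\alpha},\ (S/D_k)^{2/r}\big\}.$$

**Remark 1.** The mean hides the $k$ nodes of smallest degree, and the other $n-k$ form the effective sample. If $\bar d\lesssim d_{\min}$, the rate is $n^{-2/\alpha}+\min\{1,S/|E|\}^{2/r}$.

## 3 Heteroscedastic case

### 3.1 A general result

A *packing* is a finite family $(A_j,M_j,h_j,p_j)$, with disjoint nonempty sets $A_j\subseteq[n]$, masks $M_j\subseteq A_j$ and heights $h_j\in(0,1]$, such that
$$\begin{gathered}
0<p_j\le\exp(-h_j^\alpha|A_j\setminus M_j|),\\
\max_j h_j|\partial A_j|\le V,\qquad \sum_jp_jh_j|\partial A_j|\le V,\\
\max_j h_j^r\operatorname{vol}(M_j)\le S,\qquad \sum_jp_jh_j^r\operatorname{vol}(M_j)\le S .
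\end{gathered}\tag{1}$$
Define
$$\Gamma(V,S)=\sup_{\text{packings}}\ \sum_jp_jh_j^2|A_j| .$$

The interpretation is that, with probability $p_j$, the variance drops by about $h_j$ on $A_j$. A random mean conceals the drop on $M_j$, and the remaining nodes are too few to reveal it.

**Theorem 2.** *Let $G$ be connected and $V,S\ge0$.*

1. *If $q\ge3$, then $n\mathcal R(V,S)\asymp\Gamma(V,S)$.*
2. *If $2<q<3$, then*
$$\Gamma(V,S)\lesssim n\mathcal R(V,S)\lesssim\min\Big\{\frac{\bar d}{d_{\min}}\,\Gamma(V,S),\ \Gamma(V\log n,S)\Big\}.$$
3. *For each $2<q<3$ there are graphs and values of $V,S$ along which $n\mathcal R(V,S)/\Gamma(V,S)\to\infty$.*

**Remark 2.** Suppose that a family satisfies (1) with $V$, $S$ and the exponent replaced by $tV$, $tS$ and $-h_j^\alpha|A_j\setminus M_j|/t$, where $t\ge1$. Dividing its heights by $t$ gives a packing. Thus constant factors in (1) do not matter, and $\Gamma(V\log n,S)\le\Gamma(V,S)\log^2n$. Also, the single set $[n]$ with $M=\emptyset$ and with $M=[n]$ gives
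$$\Gamma(V,S)\gtrsim n^{1-2/\alpha}+n\min\{1,S/(n\bar d)\}^{2/r}.\tag{2}$$

**Remark 3.** The ratio $\bar d/d_{\min}$ is at most $6$ for planar graphs. It is at most $2$ for trees, grids, regular graphs and $K$-nearest neighbor graphs. For connected graphs of these types, $\Gamma/n$ is therefore the rate for all $q>2$.

### 3.2 Grid graphs

For $0<x\le1$, let $\varphi_d(x)=x^{2d/(d+\alpha)}$ if $d<\alpha$, and $\varphi_d(x)=x\log^{1/d}(e/x)$ if $d\ge\alpha$.

**Theorem 3.** *Let $G$ be the $d$-dimensional grid, $q>2$ and $S\le n$. Assume $1\le V\le n$ if $d=1$, and $\log n\le V\le n$ if $d\ge2$. Then*
$$\mathcal R(V,S)\asymp n^{-2/\alpha}+\varphi_d(V/n)+\frac{\min\{S,V^{d/(d-1)}\}}n+\Big(\frac Sn\Big)^{2/r},$$
*where the minimum is read as $S$ when $d=1$.*

**Remark 4.** Let $q\ge4$. On the chain the mean costs $S/n$ rather than $(S/n)^{2/3}$. With $V=1$, the rate $n^{-2/3}$ therefore survives up to $S=n^{1/3}$, and no further. For $d\ge2$ and the canonical scaling, the rate $(\log n/n)^{1/d}$ improves both the earlier upper bound and the earlier lower bound. When $d\ge3$, three moments suffice for it.

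### 3.3 A fast estimator

Let $C_1,C_2\ge1$ be large constants and $\tau_h=C_1h^{-1/(q-2)}$. For $h\in\mathcal H$ and distinct nodes $u,u',u''$, define $z_h(u,u',u'')$ as
$$(y_u-y_{u'})(y_u-y_{u''}),$$
clipped to $[-\tau_h^2,\tau_h^2]$ and rounded toward zero to a multiple of $h/32$.

Order the nodes by DFS. For each $u$, choose $u',u''$ so that the three nodes are consecutive. Put
$$t=\max\{(C_2/n)^{1/\alpha},\,(V/n)^{1/(1+\alpha)},\,(S/n)^{1/r}\}.$$
For each $h\in\mathcal H$ with $h\ge t$, split the order into intervals with lengths in $[N_h,2N_h)$, where $N_h=\lceil C_2h^{-\alpha}\log(eh/t)\rceil\le n$. Let $\bar z_h(u)$ be the average of $z_h$ over the interval containing $u$.

Start from $\hat v_u=0$. For these $h$ in increasing order, project $\hat v_u$ onto $[\bar z_h(u)-h,\bar z_h(u)+h]$. Finally, project onto $[0,1]$.

**Theorem 4.** *On every connected graph and for every $q>2$, this estimator runs in time $O(|E|+n\log n)$ and satisfies*
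$$\sup_{\mathcal P(V,S)}\frac1n\mathbb E\|\hat v-v\|^2\lesssim n^{-2/\alpha}+\Big(\frac Vn\Big)^{2/(1+\alpha)}+\frac Sn+\Big(\frac Sn\Big)^{2/r}.$$

By Theorem 3, this is optimal on the chain for $1\le V\le n$ and $S\le n$.

## 4 Conclusion

We have found the minimax rate on every graph for $q\ge3$, and shown that the formula does not extend to all graphs for smaller $q$. Three questions remain.

- For $2<q<3$ and very uneven degrees, we know the rate only within a factor $\log^2n$.
- The optimal estimator behind Theorem 2 comes from a minimax theorem. We do not know whether it can be made efficient, or adaptive to $V$ and $S$.
- Our lower bounds use the fact that the error laws are unknown. For a known law, such as the Gaussian, only the upper bounds are claimed.

## Appendix A. Lower bound in Theorem 2

Fix a small $\eta>0$. For a height $h$, define independent symmetric variables as follows:

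- $\zeta^2=1\pm\eta$ with equal probabilities;
- $\zeta'^2=1\pm\eta$ with probabilities $(1\pm\eta h)/2$;
- $|J|=h^{-1/(q-2)}$ with probability $\eta^2h^{q/(q-2)}$, and $J=0$ otherwise.

Both $\zeta'$ and $\zeta+J$ have variance $1+\eta^2h$. Moreover $\mathbb E|J|^q=\eta^2$ and $\mathbb E|J|=\eta^2h^r$. For small $\eta$, the standardized $q$th moments of $\zeta$, $\zeta'$ and $\zeta+J$ are at most $\kappa$, uniformly in $h$. In addition,
$$\mathrm{KL}(\zeta\|\zeta')\le h^2/2,\qquad \mathrm{KL}(\zeta\|\zeta+J)\le-\log(1-\eta^2h^{q/(q-2)})\le h^{q/(q-2)}/2 .$$

Let $s=(1+\eta^2h)^{-1/2}$. A node is either *off* or *on*, and each node uses its own copies of the variables.

- At a masked node, off means $\theta_u=0$ and $y_u=s(\zeta+J)$. On means $\theta_u=sJ$ and $y_u=\theta_u+s\zeta$.
- At an unmasked node, $\theta_u=0$. On means $y_u=s\zeta$. Off means $y_u=s\zeta'$ if $q\ge4$, and $y_u=s(\zeta+J)$ otherwise.

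The variance is $1$ when off and $s^2$ when on, with $\eta^2h/2\le1-s^2\le\eta^2h$. The marginal laws of the two states agree at masked nodes. At other nodes their divergence is at most $h^\alpha/2$.

Take a packing. Switch on each $A_j$, at height $h_j$, independently with probability $p_j/20$. Outside these sets let $y_u=\zeta$ and $\theta_u=0$. With $0/0=0$, put
$$X_j=1\{A_j\text{ is on}\}\Big(\eta^2h_j|\partial A_j|/V+\sum_{u\in M_j}\deg(u)|\theta_u|/S\Big).$$
The model belongs to $\mathcal P(V,S)$ if $\sum_jX_j\le1$. By (1), both $\mathbb E\sum_jX_j$ and $\mathbb E(X_j\mid A_j\text{ on})$ are at most $2\eta^2$.

Fix $j$ and condition on the parameters outside $A_j$. With probability at least $3/4$ they satisfy $\sum_{i\ne j}X_i\le1/2$. Let $P_1$ and $P_0$ be the laws given that $A_j$ is on and off. For the laws of $y$ we have $\mathrm{KL}(P_1\|P_0)\le\frac12\log(1/p_j)$.

Let $F$ be the event that the likelihood ratio of $y$ is at most $10/p_j$. The positive part of the log-likelihood ratio has $P_1$-mean at most $\mathrm{KL}+1$, so $P_1(F)\ge1/2$ by Markov's inequality. Hence $P_1(F,X_j\le1/2)\ge1/4$. On $F$ we have $(p_j/20)P_1\le(1-p_j/20)P_0$.

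The two states, restricted to admissible models, thus have common mass at least $p_j/80$. The expected loss on $A_j$ over admissible models is therefore $\gtrsim p_jh_j^2|A_j|$. Summing over $j$ gives $n\mathcal R\gtrsim\Gamma$. ∎

## Appendix B. Reduction to a random vector

We prove the upper bounds by extracting a packing from an arbitrary prior. This appendix turns the prior into a random vector that the data cannot detect. Appendix C separates its scales, Appendix D covers each scale by small sets, and Appendix E makes these sets disjoint.

**Lemma 5.** *Give each node $u$ two partners $u',u''$, so that no node lies in more than ten of the triples $\{u,u',u''\}$. Put $z_{h,u}=z_h(u,u',u'')$, $\Delta_u=|\theta_u-\theta_{u'}|+|\theta_u-\theta_{u''}|$ and $b_{h,u}=\min\{\Delta_u^2,\tau_h^2\}$. Then $\sum_{h\in\mathcal H}h^{r-1}b_{h,u}\lesssim\Delta_u$. For every $U\subseteq[n]$, every $h\in\mathcal H$ and either sign,*
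$$\mathbb E\exp\Big[c_0h^{\alpha-1}\sum_{u\in U}\{\pm(z_{h,u}-v_u)-h/8-9b_{h,u}\}\Big]\le1 .\tag{3}$$

*Proof.* We have $h^{r-1}b_{h,u}=C_1\min\{\Delta_u^2/\tau_h,\tau_h\}$ and $\tau_h$ is geometric, which gives the first claim.

Drop the subscripts. Let $Z$ be the larger absolute value of the two centered differences, so that $\mathbb EZ^q\le C$. Before clipping, the product has modulus at most $(Z+\Delta)^2$ and mean within $\Delta^2$ of $v_u$. If $\Delta\le\tau/2$, clipping changes it by at most $4Z^21\{Z>\tau/2\}$, whose mean is at most $C\tau^{2-q}$. If $\Delta>\tau/2$, then $|\mathbb Ez-v_u|\le2\tau^2\le8b$. So for large $C_1$,
$$|\mathbb Ez-v_u|\le h/16+8b,\qquad \mathbb Ez^2\le C\tau^{(4-q)_+}+16\tau^2b .$$

Take $t=ch^{\alpha-1}$ with $c$ small. Since $\alpha-1\ge2/(q-2)$, we have $16t\tau^2\le1$ and $Ct\tau^{(4-q)_+}\le h/16$. Thus
$$\log\mathbb Ee^{\pm t(z-\mathbb Ez)}\le t^2\mathbb Ez^2\le t(h/16+b).$$
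Each triple meets at most 27 others, so the $z_{h,u}$ split into 28 independent families. Hölder's inequality gives (3). ∎

**Lemma 6.** *For any pseudometric $\operatorname{dist}$ on $[n]$, there are partners as in Lemma 5 with*
$$\sum_u\deg(u)\{\operatorname{dist}(u,u')+\operatorname{dist}(u,u'')\}\lesssim\sum_{uw\in E}\operatorname{dist}(u,w).$$

*Proof.* Let $N_u$ consist of $u$ and its two nearest other nodes, and let $\varrho_u$ be the larger of the two distances. Then $(\deg(u)-1)\varrho_u\le\sum_{w:uw\in E}\operatorname{dist}(u,w)$. A leaf $u$ attached to $w$ has $\varrho_u\le\operatorname{dist}(u,w)+\varrho_w$, and $\deg(w)\ge2$. Hence $\sum_u\deg(u)\varrho_u\lesssim\sum_E\operatorname{dist}$.

Select disjoint sets $N_u$ greedily, in increasing order of $\varrho_u$. Assign each $x$ to a selected $N_u$ that meets $N_x$ and has $\varrho_u\le\varrho_x$. Then $\operatorname{dist}(x,u)\le2\varrho_x$.

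For each selected $N_u$, list its three nodes and then its other assigned nodes by increasing $\varrho$. An assigned node takes as partners the other two nodes of $N_u$ if it belongs to $N_u$, and its two predecessors otherwise. The partners of $x$ are within $4\varrho_x$ of $x$. Each node is on at most two lists, and in at most five triples from each. ∎

The array $\mathbf z$ of all the $z_h(u,u',u'')$ takes finitely many values. So the $[0,1]^n$-valued estimators based on $\mathbf z$ form a compact convex set, on which each risk is convex and continuous. By the minimax theorem (Fan, 1953), $n\mathcal R$ is at most the supremum of the Bayes risks
$$R=\mathbb E\|v-\mathbb E(v\mid\mathbf z)\|^2$$
over finitely supported priors on $\mathcal P(V,S)$. Fix such a prior. By (2) we may assume $R\ge64$.

**Lemma 7.** *There are finitely valued random variables $f\in[-1,1]^n$ and $\beta_{h,u}\ge0$ such that $f$ has the law of $-f$, and*
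$$\|f\|^2=R,\qquad\|\nabla_Gf\|_1\le2V,\qquad\sum_{h,u}h^{r-1}\deg(u)\,\mathbb E\beta_{h,u}\lesssim S .$$
*Moreover, for all $U\subseteq[n]$ and $h\in\mathcal H$,*
$$\mathbb E\exp\Big[ch^{\alpha-1}\sum_{u\in U}(f_u-h/4-\beta_{h,u})\Big]\le9 .\tag{4}$$

*Proof.* Draw two models independently from the posterior given $\mathbf z$, with parameters $(\theta,v)$ and $(\theta',v')$. Then $N=\|v-v'\|^2$ has mean $2R$. So for some integer $k\ge0$, the event $\Omega=\{4^kR\le N<4^{k+1}R\}$ carries at least $2^{-k-1}R$ of this mean. It follows that $\Pr(\Omega)\ge8^{-k-1}$.

Choose partners by Lemma 6, with
$$\operatorname{dist}(u,w)=\mathbb E(|\theta_u-\theta_w|+|\theta'_u-\theta'_w|\mid\Omega).$$
Put $\beta_{h,u}=9(b_{h,u}+b'_{h,u})$ and $f=\sqrt{R/N}\,(v-v')$, under the law conditioned on $\Omega$. Every claim except (4) follows from Lemmas 5 and 6 and exchangeability.

Each of the two draws has the same joint law with $\mathbf z$ as the true model. By (3) and Cauchy–Schwarz,
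$$X=\tfrac12c_0h^{\alpha-1}\sum_{u\in U}(v_u-v_u'-h/4-\beta_{h,u})$$
satisfies $\mathbb Ee^X\le1$. On $\Omega$, the exponent in (4) with $c=c_0/2$ is at most $2^{-k}X_+$. Jensen's inequality bounds (4) by $1+8^{(k+1)2^{-k}}\le9$. ∎

## Appendix C. Separating the scales

Let $B_h=\{u:f_u>t\}$, with $t$ uniform on $[h,2h]$ and independent of $(f,\beta)$. Then
$$h^2|B_h|\le R,\qquad\Pr(u\in B_h)\le\tfrac12,\qquad\sum_hh\,\mathbb E|\partial B_h|\le2V.\tag{5}$$
Put $Q=2^{14}$. The next lemma finds regions where negative values of $f$ cannot cancel the positive ones.

**Lemma 8.** *There are sets $W_{h,p}$, for $h\in\mathcal H$ and $p=2^{-L}$ with $L=1,2,\dots$, that are disjoint for each fixed $h$ and satisfy*
$$\sum_{h,p}ph^2|W_{h,p}|\gtrsim R,\qquad\sum_{h,p}ph|\partial W_{h,p}|\lesssim V.$$
*For $u\in W_{h,p}$ we have $p/2<\Pr(u\in B_h)\le2p$ and $\mathbb E(-f_u-Qh)_+\le hp/256$.*

*Proof.* Let $a_h(u)=h\Pr(u\in B_h)=\mathbb E\min\{(f_u-h)_+,h\}$ and $Z=\sum_{h,u}ha_h(u)$. For $x\in[0,1]$, the sum $\sum_hh\min\{(x-h)_+,h\}$ is at most $4x^2/3$, and it is at least $x^2/16$ if $x\ge4/n$. Hence $R/64\le Z\le R$. Also $\sum_h\|\nabla_Ga_h\|_1\le2V$.

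Split $\mathcal H$ into 14 geometric progressions of ratio $1/Q$. One of them, $h_1>h_2>\cdots$, carries at least $Z/14$. Put $\bar a_k=\sum_{h_k\le h<Qh_k}a_h$ and $\bar a_0=w_0=0$. At each node define
$$x_k=a_{h_k}-513\,\bar a_{k-1},\qquad\phi_k=(x_k-w_{k-1})_+,\qquad w_k=(w_{k-1}-x_k)_+ .$$
Then $0\le\phi_k\le a_{h_k}$ and $\phi_k=x_k+w_k-w_{k-1}$. We record three consequences.

- Since $h_k$ decreases, $\sum_{k,u}h_k\phi_k(u)\ge\sum_{k,u}h_kx_k(u)\ge Z/14-513Z/Q\ge Z/28$.
- Along an edge, $|\nabla\phi_k|+|\nabla w_k|\le|\nabla x_k|+|\nabla w_{k-1}|$. Summing gives $\sum_k\|\nabla_G\phi_k\|_1\lesssim V$.
- If $\phi_k(u)>0$, then $w_k(u)=0$, so $\sum_{j\le k}x_j(u)\ge0$. Therefore $a_{h_k}(u)\ge512\sum_{j<k}\bar a_j(u)=512\,\mathbb E(-f_u-Qh_k)_+$, where we used the symmetry of $f$.

Take independent $\gamma$ uniform on $[1/2,1]$ and $\gamma'$ uniform on $[0,2]$. For $h=h_k$ set
$$W_{h,p}=\{u:\ \gamma p<a_h(u)/h\le2\gamma p,\ \ \phi_k(u)>\gamma'hp\},$$
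and let the other sets be empty. The pointwise claims hold.

The sum $\sum ph^2|W_{h,p}|$ is at most $2Z$, and its mean is $\frac12\sum h_k\phi_k(u)\ge Z/56$. The sum $\sum ph|\partial W_{h,p}|$ has mean at most $\sum_k(3\|\nabla_Ga_{h_k}\|_1+\|\nabla_G\phi_k\|_1)\lesssim V$. By Markov's inequality, some outcome satisfies both required bounds. ∎

Define $M_{h,p}=\{u\in W_{h,p}:\mathbb E\beta_{h,u}>hp/256\}$. Lemma 7 gives
$$\sum_{h,p}ph^r\operatorname{vol}(M_{h,p})\lesssim S.\tag{6}$$

## Appendix D. Covering one region

Fix $h$ and $p=2^{-L}$, and write $W,M,B$ for $W_{h,p},M_{h,p},B_h$. Let $T$ be either $W\setminus M$ or $W$. For $A\subseteq W$ put
$$\sigma(A)=h^\alpha|A\cap T|+Lh^2|A|/R .$$

Take $m=4/p$ independent copies $(f^\ell,\beta^\ell,B^\ell)$, on a finite sample space without null outcomes. Let $\Phi^0_u\in\mathbb R^m$ be the basis vector $e_\ell$ for the first $\ell$ with $u\in B^\ell$, and $0$ if there is no such $\ell$. For $u\in W$ we have $\Pr(\Phi_u^0\ne0)\ge1-e^{-2}>5/6$. Define a pseudometric on $W$ by
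$$\rho(u,w)=\mathbb E\|\Phi^0_u-\Phi^0_w\|_1\le\frac8p\Pr(B\text{ separates }u\text{ and }w),\tag{7}$$
with closed balls $\mathcal B(x,t)$.

Let $\eta=2^{-17}$. A function $Y$ of the copies *locates* $u$ on the event $\max_\ell\Pr(u\in B^\ell\mid Y)\ge1-\eta$.

**Lemma 9.** *If $Y$ locates each $u\in U\subseteq W$ with probability at least $1/4$, then*
$$\sigma(U)\le C_*\operatorname{Ent}(Y)+h^\alpha|T\cap M|$$
*for a constant $C_*\ge1$.*

*Proof.* Let $D_\ell$ be the divergence of the conditional law of copy $\ell$, given $Y$, from its unconditional law. The copies are independent, so $\mathbb E\sum_\ell D_\ell\le\operatorname{Ent}(Y)$. Put
$$U_\ell=\{u\in W:\Pr(u\in B^\ell\mid Y)\ge1-\eta\}.$$
By (5), $h^2|U_\ell|\le2R$. For $u\in W$ we have $\Pr(u\in B)\le\min\{1/2,2p\}\le2^{-L/2}$. So data processing gives $D_\ell\ge L/4$ whenever $U_\ell\neq\emptyset$. Hence $Lh^2|U_\ell|/R\le8D_\ell$, and $Lh^2|U|/R\le32\operatorname{Ent}(Y)$.

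Let $\zeta_u^\ell=\beta^\ell_{h,u}+(-f^\ell_u-Qh)_+$ and $U_\ell'=\{u\in U_\ell:\mathbb E(\zeta^\ell_u\mid Y)\le h/4\}$. For $u\in U'_\ell$,
$$\mathbb E(f_u^\ell-h/4-\beta^\ell_{h,u}\mid Y)\ge(1-\eta)h-\eta Qh-h/2\ge h/4 .$$
Apply the inequality $\mathbb E_{P'}X\le\mathrm{KL}(P'\|P)+\log\mathbb E_Pe^X$ to (4), for each value of $Y$. It gives $h^\alpha|U'_\ell|\lesssim D_\ell+1$. Since $D_\ell\ge1/4$ when $U'_\ell\ne\emptyset$, we get $h^\alpha|U'_\ell|\lesssim D_\ell$.

For $u\in W\setminus M$ we have $\mathbb E\zeta_u^\ell\le hp/128$. The probability that $\mathbb E(\zeta_u^\ell\mid Y)>h/4$ for some $\ell$ is therefore at most $1/8$. So each $u\in U\setminus M$ lies in some $U'_\ell$ with probability at least $1/8$. This yields $h^\alpha|U\setminus M|\lesssim\operatorname{Ent}(Y)$. ∎

Put $\delta=\eta/120$ and $K=22C_*$. Call $x\in W$ *thick* if $\sigma(\mathcal B(x,\delta))\ge K$. A *cover* is a map $\Psi$ from $W$ to nonnegative vectors of finite length. Its *supports* are the supports of its coordinates. Lipschitz constants refer to $\rho$ and $\|\cdot\|_1$.

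**Lemma 10.** *There is a $C$-Lipschitz cover $\Psi$ with $\|\Psi(u)\|_1\le1$, whose supports have $\sigma\le KL$, and such that $\|\Psi(u)\|_1\ge1/12$ at all but at most $2|T\cap M|$ thick nodes.*

*Proof.* We begin with an elementary fact. Suppose that two real families $(t_g)$ and $(t'_g)$ each have the property that any two members with distinct indices have a nonpositive sum. Then
$$\sum_g|(t_g)_+-(t'_g)_+|\le\max_g|t_g-t'_g|.\tag{8}$$
Indeed, each family has at most one positive member. If these have indices $g\ne g'$, then $t_g+t'_{g'}\le t_g-t'_g$. The other cases are immediate.

For $z\in\mathbb R_+^m$ put $s_\ell(z)=2z_\ell-\|z\|_1$. These functions are 1-Lipschitz in $\ell_1$. They satisfy $s_\ell(z)\le z_\ell$, and $s_\ell+s_{\ell'}\le0$ for $\ell\ne\ell'$.

Choose a maximal set of thick nodes at pairwise distances greater than $2\delta$, and call them *centers*. We proceed in rounds. We maintain a set $N$ of active centers, a $\sigma$-field $\mathcal F$, and $\mathcal F$-measurable vectors $\Phi_u\in\mathbb R^m_+$ with at most one nonzero coordinate. They satisfy
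$$\Phi_{u,\ell}\le\Pr(u\in B^\ell\mid\mathcal F),\qquad\mathbb E\|\Phi_u-\Phi_w\|_1\le\rho(u,w),\qquad\|\Phi_x\|_1\in\{0,1\}\ \text{ for }x\in N.\tag{9}$$
Initially all centers are active, $\mathcal F$ is the full $\sigma$-field and $\Phi=\Phi^0$. A round has three steps.

**Step 1.** Retire from $N$ every center with $\Pr(\Phi_x\ne0)<1/2$, and stop if none remains. Replace $\mathcal F$ by the $\sigma$-field generated by $(\Phi_x)_{x\in N}$. Then replace $\Phi_{u,\ell}$ by $\{\mathbb E(s_\ell(\Phi_u)\mid\mathcal F)\}_+$.

This leaves $\Phi_x$ unchanged for $x\in N$. By (8) it preserves (9), and it increases neither $\mathbb E\|\Phi_u-\Phi_w\|_1$ nor $\mathbb E\|\Phi_u\|_1$. Define the deterministic objects
$$\xi(u)=\eta^{-1}\mathbb E(\|\Phi_u\|_1-1+\eta)_+,\qquad U=\{\xi>1/4\},\qquad\chi=\min\{1,(4\xi-1)_+\}.$$
The function $\xi$ is $\eta^{-1}$-Lipschitz and is at least $1/2$ on $N$. So $U$ contains every node within $2\delta$ of $N$. The $\delta$-balls around the centers are disjoint, so $\sigma(U)\ge K|N|$.

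**Step 2.** We ask questions about $(\Phi_x)_{x\in N}$. First ask which of these vectors are nonzero. Each center with $\Phi_x=e_\ell$ forms a *free* group, with unknown label $\ell$. Add $m$ *fixed* groups, initially empty, with labels $1,\dots,m$.

Write $\lambda_g$ for the label of group $g$, and $\mathbb E_*$ for expectation given the answers so far. Put
$$t_g(u)=\mathbb E_*s_{\lambda_g}(\Phi_u)-\tfrac12\,1\{g\text{ is free}\}.$$
Repeat the following moves until neither applies, breaking ties by a fixed rule.

- (a) If a free group and another group have equal labels with conditional probability greater than $1/4$, ask whether they do. If so, merge them. The merged group is fixed if one of them was.
- (b) If (a) does not apply and some free group has $\sigma(\{u\in U:t_g(u)>0\})>KL$, ask for its label and merge it into the corresponding fixed group.

No question is repeated, so this ends. Let $Y$ be the transcript. Whenever (a) does not apply,
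$$t_g(u)+t_{g'}(u)\le0\qquad(g\ne g'),\tag{10}$$
because $s_{\lambda_g}(\Phi_u)+s_{\lambda_{g'}}(\Phi_u)\le2\cdot1\{\lambda_g=\lambda_{g'}\}$.

We now bound $\operatorname{Ent}(Y)$. Each question (a) causes a merge with conditional probability greater than $1/4$, and there are at most $|N|$ merges. So the expected number of such questions is at most $4|N|$.

For (b), fix $u$. The process $\max_\ell\{\mathbb E_*s_\ell(\Phi_u)\}_+$ is a submartingale in $[0,1]$. Just before a question (b) about a group with $t_g(u)>0$, it equals zero by (10). Just after, its conditional mean is at least $\mathbb E_*s_{\lambda_g}(\Phi_u)>1/2$. So this happens at most twice in expectation. Summing over $u\in U$ with weights $\sigma(\{u\})$, the expected number of questions (b) is at most $2\sigma(U)/(KL)$. Since $\log m\le3L$,
$$\operatorname{Ent}(Y)\le5|N|+6\sigma(U)/K\le\sigma(U)/(2C_*).\tag{11}$$

**Step 3.** If no outcome leaves a free group, stop. Otherwise, for each value $y$ of $Y$ and each remaining free group $g$, add to $\Psi$ the coordinate
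$$u\mapsto\Pr(Y=y)\,\chi(u)\,t_g(u)_+ .$$
Its support has $\sigma\le KL$, since (b) does not apply.

Replace $\mathcal F$ by the $\sigma$-field of $Y$. Replace $\Phi_u$ by the vector $\Phi'_u$ whose coordinates are the $t_g(u)_+$ for the fixed groups. By (8) and (10),
$$\begin{aligned}
\|\Phi'_u-\Phi'_w\|_1+\sum_{g\text{ free}}|t_g(u)_+-t_g(w)_+|&\le\mathbb E(\|\Phi_u-\Phi_w\|_1\mid Y),\\
\|\Phi'_u\|_1+\sum_{g\text{ free}}t_g(u)_+&\le\mathbb E(\|\Phi_u\|_1\mid Y).
\end{aligned}\tag{12}$$
An active center $x$ in a free group $g$ has $t_g(x)=1/2$ and $\Phi'_x=0$. Every other active center keeps its vector. Thus (9) is preserved.

**Conclusion.** Each completed round reduces the number of pairs consisting of an outcome and an active center with $\Phi_x\ne0$. So the procedure stops.

The inequalities (12) telescope over the rounds. Since each $\chi$ is $4/\eta$-Lipschitz, they show that $\|\Psi(u)\|_1\le1$ and that $\Psi$ is $5/\eta$-Lipschitz.

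For a retired center $x$, the probability that $\Phi_x\ne0$ has fallen by more than $1/3$. This happened through free groups, in rounds with $\chi(x)=1$. Hence $\|\Psi(x)\|_1\ge1/6$, and $\|\Psi(u)\|_1\ge1/12$ for every $u$ within $2\delta$ of $x$.

Any other thick node is within $2\delta$ of a center that is still active. In that case the procedure stopped in Step 3, and the node lies in the last set $U$. The last transcript $Y$ then determines all $\Phi_x$ with $x\in N$, so it generates $\mathcal F$. By (9), it locates each $u\in U$ with probability at least $\xi(u)>1/4$. Lemma 9 and (11) give $\sigma(U)\le2h^\alpha|T\cap M|$. If $T=W\setminus M$ this is impossible. If $T=W$ it gives $|U|\le2|M|$. ∎

The other nodes are covered by smaller sets at larger heights. Let $k_0=\lfloor\log_{16}(1/h)\rfloor$ and $H_k=16^kh$, so that $H_k\le1$ for $k\le k_0$.

**Lemma 11.** *There are covers $\Psi_0,\dots,\Psi_{k_0}$ with the following properties.*

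1. *Each support $A$ of $\Psi_k$ has $H_k^\alpha|A\cap T|\lesssim L$ and $H_k^2|A|\lesssim R$.*
2. *$\Psi_k$ is $C10^k$-Lipschitz.*
3. *$\sum_k\|\Psi_k(u)\|_1$ is $\lesssim1$ everywhere, and is $\gtrsim1$ at all but at most $2|T\cap M|$ nodes.*

*Alternatively, one can take $\Psi_k=0$ for $k\ge1$, at the price of a Lipschitz constant $C\log n$ for $\Psi_0$.*

*Proof.* Put the cover of Lemma 10 into $\Psi_0$. Let $\delta_k=8^{-k}\delta$ and $D=16^\alpha K$. For $0\le k\le k_0$, let $X_k$ consist of the nodes with
$$\sigma(\mathcal B(x,\delta_k))<KD^{-k},\qquad\sigma(\mathcal B(x,\delta_{k+1}))\ge KD^{-k-1}.$$
Choose a maximal subset of $X_k$ with pairwise distances greater than $2\delta_{k+1}$. For each chosen $x$, add to $\Psi_k$ the coordinate $\min\{1,(3-\rho(\cdot,x)/\delta_{k+1})_+\}$.

Its support has $\sigma\le K16^{-\alpha k}$, which gives property 1. At each node of $X_k$, one of these coordinates equals one. At any node at most $D$ of them are nonzero, because the corresponding $\delta_{k+1}$-balls are disjoint and lie in the $\delta_k$-ball of any one of their centers. So their joint Lipschitz constant is $\lesssim8^k$.

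A node $x$ that is not thick and lies in no $X_k$ has $\sigma(\mathcal B(x,\delta_*))<h^\alpha$, where $\delta_*=\delta_{k_0+1}$. This ball therefore misses $T$ and has at most $R$ nodes.

To cover such nodes, draw $s+1$ independent copies of $\Phi^0$, where $s=\lceil4\delta_*^{-1}\log(1/h)\rceil\lesssim10^{k_0}$. Partition the nodes that are nonzero in the first copy into cells, according to their values in all the copies. Condition on the first copy, and suppose that $x$ is nonzero in it. By (5), the cell of $x$ has expected size at most
$$R+(1-\delta_*/2)^sR/h^2\le2R .$$
So $x$ lies in a cell of size at most $4R$ with probability at least $5/12$.

For each outcome and each cell of size at most $4R$, add a coordinate to $\Psi_{k_0}$. It is the indicator of the cell, multiplied by the probability of the outcome and by $\min\{1,\rho(\cdot,T)/\delta_*\}$. These supports miss $T$, so property 1 holds. The joint Lipschitz constant is at most $2(s+1)+1/\delta_*$.

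At this point each $\|\Psi_k(u)\|_1$ is bounded, and their sum has the lower bound in property 3. Simultaneously multiply each $\Psi_k(u)$ by $(1-\sum_{j<k}\|\Psi_j(u)\|_1)_+$. This gives the upper bound in property 3 and preserves the other claims, up to constants.

For the alternative we use a theorem of Bartal (1996). Every pseudometric on at most $n$ points has a random partition into parts of diameter at most $\delta$ that separates $u$ and $w$ with probability at most $C\rho(u,w)\log n/\delta$. A part containing a node that is not thick has $\sigma<K$. Add the indicators of these parts, weighted by their probabilities, to the cover of Lemma 10. ∎

## Appendix E. Upper bounds in Theorem 2

**Lemma 12.** *Consider a finite list of nonempty sets $A$, with weights $\pi_A$, heights $H_A\in\mathcal H$, masks $M_A\subseteq A$ and integer levels $L_A\ge1$. Suppose that*

1. *$H_A^\alpha|A\setminus M_A|\lesssim L_A$ and $H_A^2|A|\lesssim R$;*
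2. *the sets of a given height and level $L$ that contain a given node have total weight at most $C2^{-L}$;*
3. *$\sum\pi_AH_A^2|A|\gtrsim R$, $\ \sum\pi_AH_A|\partial A|\lesssim V$ and $\sum\pi_AH_A^r\operatorname{vol}(M_A)\lesssim S$.*

*Then $R\lesssim\Gamma(V,S)$.*

*Proof.* Define the value and the cost of a set by
$$\mathrm{val}(A)=H_A^2|A|/R,\qquad\mathrm{cost}(A)=H_A|\partial A|/V+H_A^r\operatorname{vol}(M_A)/S,$$
with $0/0=0$. For a small constant $\gamma$ we have $\sum\pi_A(\mathrm{val}-\gamma\,\mathrm{cost})\gtrsim1$. So some level $L$ contributes $\gtrsim2^{-L/2}$ to this sum.

Select the sets of this level independently, with probabilities $2^L\pi_A/C$. Their expected total value is some $\Lambda\gtrsim2^{L/2}$, and their expected total cost is at most $\Lambda/\gamma$. Order them by decreasing height, and remove from each set and its mask all earlier sets.

This at most doubles the cost. Indeed, an edge lies on at most two new boundaries, and if it lies on one, then it leaves the first selected set that it touches.

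A node now receives the largest height present at it, whose square is at least $3/4$ of the sum of the squares of the distinct heights present. By condition 2, a height is present with probability at least $1-1/e$ times the sum of its selection probabilities. So the expected value is at least $\Lambda/3$.

Some outcome therefore has $\sum(\mathrm{val}-\gamma\,\mathrm{cost}/12)\ge\Lambda/6$. Delete the sets whose term is not positive. Each remaining set has $\mathrm{cost}\lesssim\mathrm{val}\lesssim1$, and their total value is some $\Lambda'\ge c2^{L/2}$. Give each of them the probability $c/\Lambda'\le2^{-L/2}$. Then (1) holds up to constants, and the objective equals $cR$. Remark 2 completes the proof. ∎

Apply Lemma 11 in every region $W_{h,p}$. For each coordinate $\psi$ of $\Psi_k$, list the sets $A=\{\psi>t\}$, $t>0$. Give them weight $p(h/H_k)^2\,dt$, height $H_k$, mask $A\setminus T$ and level $L$.

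Condition 1 of Lemma 12 holds by property 1 of Lemma 11. Condition 2 holds because the regions are disjoint for each $h$, and $\sum_{h\le H}(h/H)^2\le2$. One region contributes
$$\begin{aligned}
\sum\pi_AH_A^2|A|&\gtrsim ph^2(|W|-2|T\cap M|),\\
\sum\pi_AH_A|\partial A|&\lesssim ph\sum_k16^{-k}\Big(10^k\sum_{uw\in E,\ u,w\in W}\rho(u,w)+|\partial W|\Big),\\
\sum\pi_AH_A^r\operatorname{vol}(M_A)&\le ph^r\sum_{u\in W\setminus T}\deg(u)\sum_k16^{k(r-2)}\|\Psi_k(u)\|_1 .
\end{aligned}$$
Summed over the regions, the second line is $\lesssim V$, by (5), (7) and Lemma 8.

**Part 1.** Take $T=W\setminus M$. The first line sums to $\gtrsim R$. Since $r\le2$, the third sums to $\lesssim S$ by (6). Lemma 12 gives $R\lesssim\Gamma(V,S)$.

**Part 2.** With $T=W\setminus M$ and the alternative cover, only $k=0$ occurs. The same argument gives $R\lesssim\Gamma(V\log n,S)$.

Now take $T=W$, so that all masks are empty. If $\sum ph^2|M_{h,p}|\le\frac14\sum ph^2|W_{h,p}|$, Lemma 12 gives $R\lesssim\Gamma(V,0)$.

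Otherwise $R\lesssim\sum ph^2|M_{h,p}|$. Let $w_u$ be the sum of $ph^r$ over the pairs $(h,p)$ with $u\in M_{h,p}$. Since $r>2$, splitting at $h=w_u^{1/r}$ bounds the corresponding sum of $ph^2$ by $Cw_u^{2/r}$. By (6), Jensen's inequality and $R\le n$,
$$R\lesssim n\min\{1,S/(nd_{\min})\}^{2/r}.$$
By (2) this is $\lesssim(\bar d/d_{\min})\Gamma(V,S)$. ∎

## Appendix F. Proof of part 3 of Theorem 2

Here $r>2$. Let $N=2^D$, with $D\to\infty$. Replace each node of the hypercube $\{0,1\}^D$ by a *block*. A block is a clique on $N^3$ nodes, one of which is the *root*, together with $N^5$ leaves attached to the root. The roots carry the hypercube edges. Thus $n\asymp N^6$. Define
$$h^\alpha=N^{-4}\sqrt{\log D},\qquad V=hN,\qquad S=h^rN^6 .$$

Use the states of Appendix A at height $h$, with the leaves masked. Under hypothesis $i\in[D]$, switch on the blocks whose $i$th coordinate is one. The model is admissible with probability at least $1-\eta^2$. Each hypothesis has divergence at most $\sqrt{\log D}$ from the law with all nodes off. Any two variance vectors are at squared distance $\gtrsim nh^2$. Fano's inequality gives $n\mathcal R\gtrsim nh^2$.

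It remains to show that $\Gamma=o(nh^2)$. Fix $\gamma\in(0,1)$ and a packing. The sets with $p_jh_j^2\le\gamma^2h^2$ contribute at most $\gamma^2nh^2$. Those with
$$h_j|\partial A_j|/V+h_j^r\operatorname{vol}(M_j)/S\ge h_j^2|A_j|/(\gamma nh^2)$$
contribute at most $2\gamma nh^2$. Discard both kinds. The remaining sets have $h_j>\gamma h$ and
$$|A_j\setminus M_j|\le2h_j^{-\alpha}\log\{h_j/(\gamma h)\}\le C_\gamma h^{1-\alpha}/h_j .$$

Consider those with $h_j\ge h/\gamma$. Their masked nodes contribute at most $\gamma^{r-2}nh^2$. Their unmasked nodes contribute at most $C_\gamma(h^{1-\alpha}V+h^{2-\alpha})=o(nh^2)$, where the second term accounts for $A_j=[n]$.

Any other remaining set $A$, with mask $M$, satisfies
$$|\partial A|\le C_\gamma|A|/N^5,\qquad\operatorname{vol}(M)\le C_\gamma|A|,\qquad|A\setminus M|\le C_\gamma N^4/\sqrt{\log D}.$$
Suppose that $A$ contains $a$ roots. It differs from the union of their blocks in at most $|\partial A|$ nodes. So for large $D$ we have $|A|\le3aN^5$, whence $a\ge1$ and $|\partial A|\le C_\gamma a$.

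At most $C_\gamma aN^2$ clique nodes are masked, so $|A\setminus M|\ge aN^3/2$. This gives $a\le C_\gamma N/\sqrt{\log D}$. But the edge-isoperimetric inequality for the hypercube (Harper, 1964) gives $|\partial A|\ge a\log_2(N/a)$, a contradiction for large $D$.

Hence $\limsup\Gamma/(nh^2)\le\gamma^2+2\gamma+\gamma^{r-2}$. Let $\gamma\to0$. ∎

## Appendix G. Proofs of Theorems 1, 3 and 4

**Proof of Theorem 1.** Theorem 2 gives $n\mathcal R(0,S)\asymp\Gamma(0,S)$ for all $q>2$. When $V=0$, the only admissible set is $[n]$. The cheapest mask of size $k$ has volume $D_k$. Maximizing $h^2e^{-h^\alpha(n-k)}$ subject to $h\le1$ and $h^rD_k\le S$ gives the claim. ∎

**Proof of Theorem 3.** By Remark 3 it suffices to evaluate $\Gamma$. Put $x=V/n$. Let $t=x^{d/(d+\alpha)}$ if $d<\alpha$, and $t=\sqrt x$ otherwise.

*Upper bound.* At most one set of a packing has more than $n/2$ nodes. Either $|A\setminus M|\ge n/4$ or $|M|\ge n/4$ for this set, so it contributes $\lesssim n^{1-2/\alpha}+n(S/n)^{2/r}$. The other sets satisfy $|\partial A|\gtrsim|A|^{1-1/d}$ (Bollobás and Leader, 1991).

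Among them, those with $|M|>|A|/2$ have $\sum ph^r|A|\le2S$. If $r>2$, they contribute $\lesssim n(S/n)^{2/r}$ by Hölder's inequality. If $r\le2$, they contribute at most $2S$. For $d\ge2$ they also contribute $\lesssim V^{d/(d-1)}$, because
$$h|A|/|\partial A|\lesssim h|A|^{1/d}\lesssim(h|\partial A|)^{1/(d-1)}\le V^{1/(d-1)} .$$

Of the rest, those with $ph^2\le t^2$ contribute at most $nt^2$. The others have $h>t$ and $|A|\le4h^{-\alpha}\log(h/t)$, so
$$h|A|/|\partial A|\lesssim h^{1-\alpha/d}\log^{1/d}(h/t).$$
This is $\lesssim t^{1-\alpha/d}$ if $d<\alpha$, and $\lesssim\log^{1/d}(e/x)$ otherwise. Multiplying by $V$ gives $n\varphi_d(x)$ in both cases.

*Lower bound.* The first and last terms come from (2). For the third we may assume $S\ge1$. Take one fully masked cube with about $\min\{S,V^{d/(d-1)}\}$ nodes, and $h=p=1$.

For the second term, cover a constant fraction of the grid by disjoint unmasked cubes of size about $a$.

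- If $d<\alpha$, take $a=t^{-\alpha}$, $h=t$ and $p=1/e$. If $a>n$, the first term dominates instead.
- If $d\ge\alpha$, take $a=\log(e/x)$, $h=1$ and $p=cxa^{1/d}$. Then $\log(1/p)\gtrsim a$ and $a^{1-1/d}\lesssim\log n\le V$.

In each case (1) holds up to constants, and Remark 2 applies. ∎

**Proof of Theorem 4.** We may assume $t\le1$, since otherwise the bound is trivial. Along a DFS order, the total variation of any vector is at most twice its total variation on $G$ (Padilla et al., 2018, Lemma 1). In particular $\sum_u\Delta_u\lesssim S$.

Say that $h$ *fails* at $u$ if $|\bar z_h(u)-v_u|>h$. A step that does not fail leaves an error of at most $2h$, and it does not increase the error. Considering the largest failing height gives
$$(\hat v_u-v_u)^2\le16t^2+16\sum_hh^21\{h\text{ fails at }u\}.$$

Let bars denote averages over the interval containing $u$. By (3), with $C_2\ge24/c_0$, the event $|\bar z_h-\bar v|>h/4+9\bar b_h$ has probability at most $2(t/h)^3$. Outside this event, failure requires $9\bar b_h>h/4$ or $|\bar v-v_u|>h/2$. Since $\sum_u|\bar v-v_u|\le4N_hV$,
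$$\begin{aligned}
\mathbb E\|\hat v-v\|^2&\lesssim nt^2+\sum_{h\ge t}\Big(\frac{nt^3}h+h\sum_ub_{h,u}+hN_hV\Big)\\
&\lesssim nt^2+\max\{1,t^{2-r}\}S+t^{1-\alpha}V\ \lesssim\ nt^2+S .
\end{aligned}$$
There are $O(\log n)$ heights, and each takes linear time. ∎
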